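\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2cm]{geometry}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{lemma*}{Lemma}
\newtheorem*{corollary*}{Corollary}
\newtheorem*{problem*}{Problem}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem*{construction*}{Construction}
\newtheorem*{example*}{Example}
\newtheorem*{observation*}{Observation}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\def\P{\mathbb{P}}
\def\Z{\mathbb{Z}}
\def\O{\mathcal{O}}
\def\Pic{\mathrm{Pic}}
\def\Cl{\mathrm{Cl}}
\renewcommand\arraystretch{1.3}

\title{Maximally non-factorial nodal Fano threefolds of Picard rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{We work over the field of complex numbers.}

\begin{document}

\begin{abstract}
We show that maximally non-factorial nodal Fano threefolds of Picard rank one, with any number of nodes, fall into exactly $176$ types.
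\end{abstract}

\maketitle

Let $X$ be a Fano threefold whose singular locus consists of $n\geqslant 1$ nodes $p_1,\ldots,p_n$. The local analytic class group of a node is $\Z$, so there is an exact sequence
$$
0\longrightarrow\Pic(X)\longrightarrow\Cl(X)\longrightarrow\Z^n.
$$
One calls $X$ \emph{maximally non-factorial} if the last map has rank $n$. That map is then surjective \cite[Proposition~A.14]{KS}, and $X$ has a projective small resolution $\phi\colon Y\to X$.

\begin{example*}
A nodal quintic del Pezzo threefold has one, two or three nodes, and this number determines it up to isomorphism; see \cite[\S 8]{ProkhorovG} and \cite[\S 3]{Xie}. These three threefolds have Picard rank one and are maximally non-factorial.
\end{example*}

Maximal non-factoriality is a necessary condition for splitting the contribution of the nodes off the derived category of $X$ \cite{PS,KS}. This led Cheltsov, Krylov, Martinez-Garcia and Shinder to the following question.

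\begin{problem*}[\cite{CKMS}]
Which nodal Fano threefolds are maximally non-factorial?
\end{problem*}

They answered it for threefolds of Picard rank one with a single node. In that case the two small resolutions form one of $17$ Sarkisov links, which we number $\mathbf{1},\ldots,\mathbf{17}$ as in \cite{CKMS}. Kuznetsov and Prokhorov found the same list and also treated a factorial node \cite{KP}. The four links of degree $22$ are due to Prokhorov \cite{Prokhorov16}, and Kaloghiros, Liu, Petracci and Zhao recently showed that they give the four boundary components of the K-moduli stack \cite{KLPZ}. For several nodes, the answer is known for del Pezzo threefolds \cite{PS}, but we know of no classification in index one.

In this paper we solve the problem in Picard rank one, with no restriction on $n$. Higher Picard rank is not treated. From now on $X$ is maximally non-factorial and $\Pic(X)\cong\Z$. Let $I$ be its index, put $H=-K_X$, and write $-K_X^3=2g-2$. The group $\Lambda=\Cl(X)=\Pic(Y)$ is a lattice under the product
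$$
D\cdot D'=-K_Y\cdot D\cdot D',
$$
which does not depend on $Y$. We call $H\cdot D$ the \emph{degree} of $D$. The \emph{type} of $X$ is the isomorphism class of the pair $(\Lambda,H)$. For $n=1$ the types correspond to the $17$ links.

\begin{theorem*}
Maximally non-factorial nodal Fano threefolds of Picard rank one have exactly $176$ types. These are the types in the table at the end of the paper and the types obtained from them by smoothing some, but not all, of the nodes. Moreover,
\begin{itemize}
\item if $I>1$, then the type determines $X$ up to isomorphism;
\item if $I=1$ and $g\leqslant 7$, then $X$ has only one node;
\item if $I=1$ and $g\geqslant 8$, then the threefolds of each type form one irreducible family.
\end{itemize}
\end{theorem*}

In degree $22$, the assumptions on the singularities and on the class group can be dropped.

\begin{corollary*}
Singular terminal Gorenstein Fano threefolds of Picard rank one and anticanonical degree $22$ are nodal and form exactly $151$ irreducible equisingular families.
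\end{corollary*}

\begin{proof}
Such a threefold has a smoothing $X_s$ of Picard rank one \cite{Namikawa,JR11}, and $b_3(X_s)=0$. The Milnor fibre of each singular point embeds into $X_s$, so its intersection form is zero. An isolated hypersurface singularity other than a node deforms to an $A_2$ singularity, and hence has two vanishing cycles with intersection number $\pm1$. So all singular points are nodes. By \cite{Clemens}, their number exceeds $\mathrm{rk}\,\Cl-\mathrm{rk}\,\Pic$ by the rank of the span of the vanishing cycles in $H_3(X_s,\mathbb{Q})=0$. Thus the Theorem applies.
\end{proof}

\begin{remark*}
The one-nodal classification is an input to our proof. We pass to several nodes by means of anticanonical K3 surfaces, using three known ideas. The first is Beauville's theorem that the map $(X,S)\mapsto S$ is smooth when $X$ is smooth \cite{Beauville}; for K-semistable degenerations of genus $12$ this map is even an open immersion \cite{KLPZ}. The second is Mukai's observation that K3 sections of smooth prime Fano threefolds are Brill--Noether general \cite{Mukai}. The third is the recovery of an extension of a variety from its first-order neighbourhood \cite{Wahl,CDS}.
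\end{remark*}

The proof has four steps:
\begin{enumerate}
\item we identify the nodes with the short vectors of the lattice $\Lambda/\Z H$;
\item we deduce a finite list of possible lattices;
\item we construct a threefold for each maximal lattice in the list;
\item we prove irreducibility.
\end{enumerate}

By \cite{Namikawa}, the space $\mathrm{Def}(X)$ is smooth and submerses onto the product of the deformation spaces of the nodes. So it has a coordinate system that includes functions $t_1,\ldots,t_n$ such that $p_i$ survives exactly over $\{t_i=0\}$.

\begin{observation*}
Let $J\subset\{1,\ldots,n\}$, and let $X'$ be a small deformation of $X$ with $t_i=0$ exactly for $i\in J$. Then $X'$ is maximally non-factorial of Picard rank one, and $\Cl(X')$ is the sublattice of $\Lambda$ formed by the classes that are Cartier at $p_i$ for all $i\notin J$.

Indeed, the nodes indexed by $J$ admit a simultaneous small resolution, with fibres $X_J$ and $X'_J$. The Milnor fibre of a node is $2$-connected, so $H^2(X_J,\Z)\cong H^2(X'_J,\Z)$. Since $H^1(\O)=H^2(\O)=0$ on both fibres, these groups are $\Pic(X_J)$ and $\Pic(X'_J)=\Cl(X')$. The isomorphism preserves the canonical class, intersection numbers, and degrees on the exceptional curves.
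\end{observation*}

Taking $J=\{i\}$, we attach to each node $p_i$ one of the links $\mathbf{1},\ldots,\mathbf{17}$. If $I>1$, this link is $\mathbf{16}$ or $\mathbf{17}$, so $X$ is one of the threefolds in the Example or the nodal quadric. This gives four types.

From now on let $I=1$. On $\Lambda/\Z H$ consider the form
$$
\langle D,D'\rangle=(H\cdot D)(H\cdot D')-(2g-2)\,D\cdot D',\qquad q(D)=\langle D,D\rangle.
$$
Let $S\in|mH|$ be a smooth surface, for some $m\geqslant1$. Then $Y\setminus S$ is a small resolution of an affine threefold, so it has the homotopy type of a complex of dimension at most $3$ \cite{GM}. Hence $\Lambda\to H^2(S,\Z)$ is injective with torsion-free cokernel. By the Hodge index theorem, $q$ is positive definite.

Each of the links $\mathbf{1},\ldots,\mathbf{15}$ contains one of the following contractions: a del Pezzo fibration of degree $d\leqslant 6$, a conic bundle over $\P^2$ with discriminant of degree $\delta>0$, or the blow up of a rational quintic in $\P^3$. It contracts a curve of anticanonical degree one. So the class group is generated by $H$ and the pullback $D$ of the ample generator of the target. The pair $(H\cdot D,D^2)$ is $(d,0)$, $(12-\delta,2)$ or $(11,4)$, respectively. The table in \cite{CKMS} now gives
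\begin{equation}
\label{eq:links}\tag{$\bigstar$}
\begin{array}{|c||c|c|c|c|c|cc|cc|cc|cccc|}
\hline
\text{link}&\mathbf{1}&\mathbf{2}&\mathbf{3}&\mathbf{4}&\mathbf{5}&\mathbf{6}&\mathbf{7}&\mathbf{8}&\mathbf{9}&\mathbf{10}&\mathbf{11}&\mathbf{12}&\mathbf{13}&\mathbf{14}&\mathbf{15}\\
\hline
g&2&4&5&6&7&8&8&9&9&10&10&12&12&12&12\\
H\cdot D&1&2&3&3&4&4&7&5&4&5&8&5&11&9&6\\
D^2&0&0&0&0&0&0&2&0&0&0&2&0&4&2&0\\
q(D)&1&4&9&9&16&16&21&25&16&25&28&25&33&37&36\\
\hline
\end{array}
\end{equation}
By the Observation, $\Lambda$ has a basis $H,D_1,\ldots,D_n$ in which $D_i$ is Cartier away from $p_i$ and has the invariants \eqref{eq:links} of the link of $p_i$. We call $D_i$ the \emph{class of the node} $p_i$. It is unique, except that for the links $\mathbf{7}$ and $\mathbf{13}$ it may be replaced by $H-D_i$. Smoothing $p_i$ deletes $D_i$ from the basis.

If $g=2$ and $n\geqslant 2$, then $\langle D_1,D_2\rangle$ is odd and $q(D_1)=q(D_2)=1$, which contradicts positive definiteness. So we may assume that $g\geqslant 4$. Then a general member of $|H|$ is smooth \cite{Shin,JR06}. Fix any smooth $S\in|H|$. It is a K3 surface that avoids the nodes, and $\Lambda$ is a primitive sublattice of $\Pic(S)$. We extend $q$ to $\Pic(S)$ by the same formula.

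Let $\mathcal{D}$ and $\mathcal{K}$ be the local deformation spaces of $(X,S)$ and of $(S,H)$. Since $H^1(X,\O_X(S))=0$, the space $\mathcal{D}$ is smooth over $\mathrm{Def}(X)$. The space $\mathcal{K}$ is smooth of dimension $19$. A class $D\in\Pic(S)\setminus\Z H$ stays algebraic along a smooth hypersurface $\mathcal{K}_D\subset\mathcal{K}$, whose tangent space determines $D$ modulo $H$ up to a scalar. Let $h^{1,2}$ be the Hodge number of a smoothing of $X$.

\begin{lemma*}
The pair $(X,S)$ has no infinitesimal automorphisms. The forgetful map $f\colon\mathcal{D}\to\mathcal{K}$ is a submersion of relative dimension $h^{1,2}$, and $f^{-1}(\mathcal{K}_{D_i})=\{t_i=0\}$.
\end{lemma*}

\begin{proof}
Apply $\mathrm{Hom}(-,\O_X)$ to the sequence
$$
0\to\Omega^1_X(\log S)\to\Omega^1_X(S)\to\Omega^1_S(S)\to0.
$$
Since $H^0(T_S)=0$, the space of infinitesimal automorphisms is $\mathrm{Hom}(\Omega^1_X,\omega_X)=H^0(Y,\Omega^2_Y)=0$. We also get an exact sequence
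$$
T_0\mathcal{D}\longrightarrow H^1(S,T_S)\longrightarrow\mathrm{Ext}^2(\Omega^1_X,\omega_X)=H^1(X,\Omega^1_X)^\vee.
$$
The sheaf $\Omega^1_X$ is reflexive, because $X$ has hypersurface singularities in codimension three. Hence $\Omega^1_X=\phi_*\Omega^1_Y$. By the Leray spectral sequence, $H^1(X,\Omega^1_X)$ embeds into $H^1(Y,\Omega^1_Y)=\Lambda\otimes\mathbb{C}$, and its image has degree zero on every $\phi$-exceptional curve. So its dimension is at most one. Thus the differential of $f$ has rank at least $19$, and $f$ is a submersion.

The relative dimension can be computed at a nearby smooth pair, where it is $h^{1,2}$ by \cite{Beauville}. Finally, $f^{-1}(\mathcal{K}_{D_i})$ is a smooth hypersurface germ, and it contains $\{t_i=0\}$ by the Observation.
\end{proof}

Define a number $\tau\leqslant 4g-4$ as follows.
$$
\begin{array}{|c||c|c|c|c|c|c|c|c|}
\hline
g&4&5&6&7&8&9&10&12\\
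\hline
\tau&9&16&16&24&25&32&36&44\\
\hline
\end{array}
$$

\begin{proposition*}
If $D\in\Pic(S)$ and $0<q(D)<\tau$, then $D$ is congruent modulo $H$ to a multiple of some $D_i$.
\end{proposition*}

\begin{proof}
Changing the sign of $D$ and adding a multiple of $H$, we may assume that $d=H\cdot D$ satisfies $0\leqslant d\leqslant g-1$. Since $q(D)<4g-4$ and $D^2$ is even, we have $D^2\geqslant 0$, and then $d>0$. Put
$$
r=\chi(S,D)=D^2/2+2,\qquad s=\chi(S,H-D)=r+g-1-d\geqslant r.
$$
We check that $rs>g$. If $r=2$, then $d^2<\tau$, which gives $s\geqslant 3,3,4,4,5,5,6,7$ for the eight values of $g$. If $r=3$ and $g=9,10,12$, then $d\leqslant 7,8,9$, so $s\geqslant 4,4,5$. In all other cases $r^2>g$.

Suppose that the assertion fails. By the Lemma, the smooth hypersurface $f^{-1}(\mathcal{K}_D)$ differs from every $\{t_i=0\}$. So it contains a pair $(X',S')$ such that $X'$ is smooth and $D\in\Pic(S')$. The divisor $-K_{X'}$ is very ample since $g\geqslant4$ \cite{IP}. By the Noether--Lefschetz theorem, a very general $S''\in|-K_{X'}|$ has Picard group $\Z H$, and the curve $Z=S'\cap S''$ is smooth.

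The classes $D-H$ and $-D$ have negative degree on $S'$. So the sections of $D$ and of $H-D$ restrict injectively to $Z$, and
$$
h^0(Z,D\vert_Z)\,h^1(Z,D\vert_Z)\geqslant rs>g.
$$
But $Z$ generates $\Pic(S'')$, so every line bundle on $Z$ satisfies $h^0h^1\leqslant g$ by Lazarsfeld's theorem \cite{Lazarsfeld}. This is a contradiction.
\end{proof}

Let us apply this to two nodes. Put $m=D_i\cdot D_j$ for $i\ne j$. The Proposition gives $q(D_i\pm D_j)\geqslant\tau$, that is,
$$
2\big|(H\cdot D_i)(H\cdot D_j)-(2g-2)m\big|\leqslant q(D_i)+q(D_j)-\tau.
$$
Moreover, $H$ is ample on $S$, so no class has degree $0$ and square $-2$. If the two links coincide, then the class $D_i-D_j$ rules out $m=D_i^2+1$. The class $H-D_i-D_j$ rules out $m=4$ for the links $(\mathbf{7},\mathbf{7})$ and $m=6$ for the links $(\mathbf{13},\mathbf{13})$. Substituting \eqref{eq:links}, we are left with the following solutions only:
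\begin{equation}
\label{eq:pairs}\tag{$\maltese$}
\begin{gathered}
\begin{array}{|c||c|c|c|c|c|}
\hline
\text{links}&\mathbf{6},\mathbf{7}&\mathbf{8},\mathbf{8}&\mathbf{8},\mathbf{9}&\mathbf{10},\mathbf{11}&\mathbf{11},\mathbf{11}\\
\hline
D_i\cdot D_j&2&2&1&2&4\\
\langle D_i,D_j\rangle&0&-7&4&4&-8\\
\hline
\end{array}\\
\begin{array}{|c||c|c|c|c|c|c|c|}
\hline
\text{links}&\mathbf{12},\mathbf{14}&\mathbf{12},\mathbf{15}&\mathbf{13},\mathbf{14}&\mathbf{13},\mathbf{15}&\mathbf{14},\mathbf{14}&\mathbf{14},\mathbf{15}&\mathbf{15},\mathbf{15}\\
\hline
D_i\cdot D_j&2&1&4\text{ or }5&3&4&2\text{ or }3&2\\
\langle D_i,D_j\rangle&1&8&11\text{ or }{-11}&0&-7&10\text{ or }{-12}&-8\\
\hline
\end{array}
\end{gathered}
\end{equation}

In particular, $n=1$ if $g\leqslant 7$. If $8\leqslant g\leqslant 10$, then the links of the nodes determine the type, and we write the type as their product.
\begin{itemize}
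\item For $g=8$, the possibilities are $\mathbf{6}$, $\mathbf{7}$ and $\mathbf{6}\cdot\mathbf{7}$.
\item For $g=9$, the sum of four classes with link $\mathbf{8}$ has $q=16$. The sum of three such classes minus a class with link $\mathbf{9}$ has $q=25$. Both contradict the Proposition. This leaves the six non-trivial divisors of $\mathbf{8}^3$ and $\mathbf{8}^2\cdot\mathbf{9}$.
\item For $g=10$, the sum of four classes with link $\mathbf{11}$ has $q=16$. This leaves the seven non-trivial divisors of $\mathbf{10}\cdot\mathbf{11}^3$.
\end{itemize}
For $g\geqslant 8$ we have $q(D_i)<\tau<4q(D_i)$. Hence
\begin{equation}
\label{eq:short}\tag{$\spadesuit$}
\text{the non-zero vectors of $\Lambda/\Z H$ with $q<\tau$ are exactly $\pm D_1,\ldots,\pm D_n$.}
\end{equation}
So the type determines the classes of the nodes. It follows that the possibilities listed above and below are pairwise different types.

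Now let $g=12$. By \eqref{eq:pairs}, at most one node has link $\mathbf{12}$ or $\mathbf{13}$. If there is one, we denote its class by $F$ or $A$, respectively. Let $B_1,\ldots,B_k$ be the classes with link $\mathbf{14}$, let $C_1,\ldots,C_l$ be those with link $\mathbf{15}$, and put
$$
\sigma_i=\big\{j : B_i\cdot C_j=2\big\}\subset\{1,\ldots,l\}.
$$
We record the type by the \emph{symbol} $(l;\sigma_1,\ldots,\sigma_k)$, writing $12$ for the set $\{1,2\}$ and so on. If $F$ is present, we add a superscript $F$. If $A$ is present, we insert a bar that separates the sets with $A\cdot B_i=4$ from those with $A\cdot B_i=5$. Replacing $A$ by $H-A$ swaps the two sides of the bar. Symbols are taken up to this swap and up to renumbering of the $B_i$ and of the $C_j$.

The symbol satisfies all the conditions in the next table. Indeed, if one of them fails, then the offending nodes give the class in the second column, and the value of $q$ computed from \eqref{eq:pairs} contradicts \eqref{eq:short}. In the two rows with $A$, we choose $A$ so that $A\cdot B_i=4$ on the offending side.
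\begin{center}
\begin{tabular}{|l|l|c|}
\hline
Condition&Class&$q$\\
\hline\hline
$k\leqslant 5$&$B_1+\cdots+B_6$&$12$\\
$l\leqslant 4$&$C_1+\cdots+C_5$&$20$\\
no set contains three indices&$B_1-C_1-C_2-C_3$&$37$\\
no set omits three indices&$B_1+C_1+C_2+C_3$&$25$\\
no two sets contain the same two indices&$B_1+B_2-C_1-C_2$&$36$\\
no two sets omit the same two indices&$B_1+B_2+C_1+C_2$&$20$\\
no index lies in four sets&$B_1+\cdots+B_4-C_1$&$20$\\
no index is omitted by three sets&$B_1+B_2+B_3+C_1$&$33$\\
\hline
each side of the bar has at most two sets&$B_1+B_2+B_3-A$&$36$\\
two sets on one side omit no common index&$B_1+B_2+C_1-A$&$37$\\
\hline
if $F$ is present, then $l\leqslant 2$&$C_1+C_2+C_3-F$&$37$\\
if $F$ is present, then no set omits two indices&$B_1+C_1+C_2-F$&$36$\\
\hline
\end{tabular}
\end{center}
Call a symbol \emph{admissible} if it satisfies these conditions. We now count the admissible symbols. We also check that each of them is \emph{contained} in one of
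\begin{equation}
\label{eq:max}\tag{$\diamondsuit$}
\begin{aligned}
M_1&=(4;\,12,34\mid 23,14),& M_2&=(3;\,3,12\mid 13,23),& M_3&=(3;\,3\mid 12,23),\\
M_4&=(4;\,34\mid 12),& M_5&=(4;\,14,24,34),& M_6&=(2;\,12,1,1,2,2)^F,
\end{aligned}
\end{equation}
meaning that it is obtained from that symbol by deleting nodes. Deleting $C_j$ erases the index $j$ from all sets.

First consider symbols with neither $A$ nor $F$.
\begin{itemize}
\item If $l=0$, there are $6$ symbols, counting the empty one. If $l=1$, the set $1$ occurs at most three times and $\varnothing$ at most twice, which gives $12$ symbols. All are contained in $M_6$.
\item If $l=2$, each of $12$ and $\varnothing$ occurs at most once. Without $\varnothing$, each singleton occurs at most twice, which gives $12$ symbols contained in $M_6$. With $\varnothing$, each singleton occurs at most once, which gives $6$ symbols contained in $M_2$ (delete $C_3$).
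\item If $l=3$, the sets are distinct singletons and pairs, and $i$, $j$, $ij$ do not all occur. There are $4,6,3,1$ symbols with $0,1,2,3$ singletons. They are contained in $M_2,M_2,M_1,M_5$, respectively.
\item If $l=4$, the sets are the edges of a triangle-free simple graph on four vertices. There are $7$ such graphs. Each is a subgraph of the square $M_1$ or is the star $M_5$.
\end{itemize}
The admissible symbols with $F$ correspond to the $6+12+12$ symbols that we have just placed in $M_6$. Finally, consider symbols with $A$.
\begin{itemize}
\item If $l=0$, there are $6$ symbols. If $l=1$, a side is blank or is one of $(\varnothing)$, $(1)$, $(1,\varnothing)$, $(1,1)$, and the last cannot occur twice. This gives $14$ symbols. All of these are contained in $M_1$ or $M_2$.
\item If $l=2$, a side is blank or is one of $(\varnothing)$, $(1)$, $(2)$, $(1,2)$, $(12)$, $(12,\varnothing)$, $(12,1)$, $(12,2)$. There are $33$ unordered pairs of sides that repeat neither $\varnothing$ nor $12$, and $11$ of them are fixed by the exchange of the indices. This gives $22$ symbols. The maximal ones are $(1,2\mid 1,2)$, $(12,1\mid 1,2)$, $(12,\varnothing\mid 1,2)$, $(12,1\mid\varnothing)$, which are contained in $M_1,M_2,M_2,M_3$, respectively.
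\item If $l=3$, there are $16$ symbols, each contained in $M_1$, $M_2$ or $M_3$:
\begin{gather*}
(\,\mid\,),\ (1\mid\,),\ (12\mid\,),\ (12,13\mid\,),\ (12,3\mid\,),\ (1\mid 2),\ (12\mid 1),\ (12\mid 3),\ (12\mid 13),\\
(12,13\mid 1),\ (12,13\mid 2),\ (12,13\mid 23),\ (12,3\mid 1),\ (12,3\mid 13),\\
(12,3\mid 13,23),\ (12,3\mid 23,1).
\end{gather*}
\item If $l=4$, there are $7$ symbols, namely $M_4$ and the following six contained in $M_1$:
$$
(\,\mid\,),\ (12\mid\,),\ (12,34\mid\,),\ (12\mid 23),\ (12,34\mid 23),\ (12,34\mid 23,14).
$$
\end{itemize}
Discarding the empty symbol, we get $56+30+65=151$ admissible symbols.

By the Observation, all the types listed so far exist once we realize
$$
\mathbf{6}\cdot\mathbf{7},\quad\mathbf{8}^3,\quad\mathbf{8}^2\cdot\mathbf{9},\quad\mathbf{10}\cdot\mathbf{11}^3,\quad M_1,\ldots,M_6.
$$
A single construction gives all ten.

\begin{construction*}
Let $W$ be a smooth projective threefold, let $P\subset W$ be a smooth surface, and let $\Gamma\subset P$ be a reduced nodal curve with smooth components $\Gamma_1,\ldots,\Gamma_c$. Put
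$$
N=-K_W-P,\qquad L=-K_W\vert_P-\Gamma,\qquad d=-K_W^3+2K_W\cdot\Gamma-2\chi(\O_\Gamma).
$$
Suppose that $N$ and $L$ are nef, that $d>0$, and that the $L$-trivial curves in $P$ are disjoint $(-1)$-curves. Suppose also that the $N$-trivial curves in $W$ are finitely many disjoint smooth rational curves $R$, each of one of the following kinds:
\begin{enumerate}
\item[(a)] $R$ is disjoint from $P$ and has normal bundle $\O(-1)^{\oplus2}$;
\item[(b)] $R\subset\Gamma$ meets the rest of $\Gamma$ in one point and has normal bundle $\O(-1)^{\oplus 2}$;
\item[(c)] $R$ is a connected component of $\Gamma$, it is a $(-2)$-curve on $P$, and $P\cdot R=-1$.
\end{enumerate}
Blow up the strict transforms of the curves $\Gamma_j$ one after another, starting with those of kind (b). Let $Y$ be the resulting threefold, and let $G_j$ be the exceptional divisors. The strict transform of $P$ is isomorphic to $P$, and we keep its name. Then
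$$
-K_Y\sim N+P,\qquad -K_Y\vert_P\sim L,\qquad -K_Y^3=d.
$$
So $-K_Y$ is nef and big. A $K_Y$-trivial curve is either an $L$-trivial curve in $P$, or an $N$-trivial curve disjoint from $P$.

There is exactly one curve of the latter sort over each node of $\Gamma$, namely the strict transform of the fibre of the earlier blow up. There is also exactly one that maps onto each $R$, and it does so isomorphically. In case (a) this is clear. In case (b), the exceptional divisor is $\P^1\times\P^1$ blown up at a point of the $(1,1)$-curve cut out by $P$. The curves on it that miss $P$ are the two rulings through this point, one of which lies over the node of $\Gamma$. In case (c), the normal bundle of $R$ is $\O(-2)\oplus\O(-1)$, the exceptional divisor is $\mathbb{F}_1$, and $P$ cuts out a section of square $1$. Only the negative section misses $P$.

All these curves are disjoint. Those not of kind (a) are $K_Y$-trivial $(-1)$-curves on smooth surfaces, so they too have normal bundle $\O(-1)^{\oplus2}$. Hence the anticanonical model $X$ of $Y$ is a nodal Fano threefold of degree $d$. Suppose in addition that
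\begin{equation}
\label{eq:basis}\tag{$\heartsuit$}
\begin{gathered}
\text{the dual graph of $\Gamma$ is a tree, and the $L$-trivial curves}\\
\text{together with the $N$-trivial curves form a basis of $N_1(W)$.}
\end{gathered}
\end{equation}
Then $X$ has $\rho(W)+c-1=\rho(Y)-1$ nodes. If a divisor on $Y$ is trivial on all contracted curves, then the curves over the nodes of $\Gamma$ force its coefficients at the $G_j$ to be equal. After adding a multiple of $K_Y$, it becomes a pullback from $W$, and it vanishes by \eqref{eq:basis}. Thus $X$ has Picard rank one and is maximally non-factorial.

The product on $\Cl(X)$ is computed as follows. If $D$ and $D'$ come from $W$ and $j\ne j'$, then
\begin{equation}
\label{eq:products}\tag{$\dagger$}
D\cdot D'=-K_W\cdot D\cdot D',\quad D\cdot G_j=D\cdot\Gamma_j,\quad G_j^2=2g(\Gamma_j)-2,\quad G_j\cdot G_{j'}=|\Gamma_j\cap\Gamma_{j'}|.
\end{equation}
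Also $H=-K_W-\sum G_j$. For a subcurve $\Theta\subset\Gamma$, we write $G(\Theta)$ for the sum of the corresponding divisors $G_j$.
\end{construction*}

We now choose $W$, $P$ and $\Gamma$. Condition \eqref{eq:basis} holds in every case except $M_6$. By \eqref{eq:short}, any class with the degree and square of a link in \eqref{eq:links} is the class of a node, and this is how we recognize the type. When $P$ is a blow up of $\P^2$, we denote the class of a line by $h$. The exceptional curves in $P$ are denoted by $e$ or $e_i$.

\smallskip
\emph{Type $\mathbf{6}\cdot\mathbf{7}$.} Let $W$ be a smooth cubic threefold, $P$ a smooth hyperplane section, and $\Gamma$ a pair of meeting lines. Then $N$ is ample, and $L=-K_P+e$, where $e$ is the third line in the plane of $\Gamma$. The only $L$-trivial curve is $e$. We get $d=14$ and two nodes.

\smallskip
\emph{Type $\mathbf{8}^3$.} Let $W=(\P^1)^3$, and let $P$ be a smooth divisor of degree $(1,1,1)$, which is a sextic del Pezzo surface. Take a smooth $\Gamma\in|5h-2e_1-2e_2-2e_3|$. Then $N$ is ample, $L=h$, $d=16$, and there are three nodes. The fibres of the three projections give three classes of degree $5$ and square $0$.

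\smallskip
\emph{Type $\mathbf{8}^2\cdot\mathbf{9}$.} Let $W=\P(\O\oplus\O(1)\oplus\O(1))$ over $\P^1$, with fibre $\Phi$ and tautological class $M$, so that $M^3=2$ and $-K_W=3M$. A general $P\in|2M-\Phi|$ has an equation $x_0x_1=Q(x_1,x_2)$ in suitable fibre coordinates, where $Q$ is a quadratic form with coefficients linear on $\P^1$. It is smooth. The class $N=M+\Phi$ is ample, so $P$ is a del Pezzo surface, and $K_P^2=7$. We may write $\Phi\vert_P=h-e_1$ and $M\vert_P=2h-e_2$. Let $\Gamma$ be the union of $e_1$ and a general member of $|5h-e_1-3e_2|$. Then $L=h$, $d=16$, and there are three nodes. The class $\Phi$ has degree $4$ and square $0$.

\smallskip
\emph{Type $\mathbf{10}\cdot\mathbf{11}^3$.} Let $W$ be the blow up of $\P^3$ at two points. Let $R$ and $P$ be the strict transforms of the line through them and of a smooth quadric containing this line. Let $\Gamma=R+\Gamma'$, where $\Gamma'$ is a general curve of class $(2,3)-e_1-e_2$, with the rulings ordered so that $\Gamma'\cdot R=1$. The only $N$-trivial curve is $R$, which is of kind (b), and $L$ is the pullback of $\O(1,1)$. We get $d=18$ and four nodes.

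\smallskip
\emph{Types $M_1,\ldots,M_4$.} Take a plane $\Pi\subset\P^3$, distinct points $o_0,o_1,o_2\in\Pi$, and lines $\ell_1\ni o_1$ and $\ell_2\ni o_2$ not contained in $\Pi$. We use two configurations.
\begin{itemize}
\item[$(\alpha)$] The points are not collinear and the lines meet at a point $o$. We obtain $W$ by blowing up $o_0$ and $o$, and then the two lines.
\item[$(\beta)$] The points are collinear and the lines are skew. We obtain $W$ by blowing up $o_0$ and the two lines.
\end{itemize}
Let $P$ be the strict transform of $\Pi$, with exceptional curves $e_0,e_1,e_2$. Let $A$ be the pullback of the hyperplane class. Let $B,C_1,C_2$ be the base point free classes that define the projections from $o_0,\ell_1,\ell_2$. They restrict to $h-e_0$, $h-e_1$, $h-e_2$ on $P$. We have
$$
P\sim B,\qquad N\sim B+C_1+C_2,\qquad -K_W^3=36.
$$
The $N$-trivial curves are the curves contracted by all three projections. In case $(\alpha)$ there are two, both of kind (a). One is the line $o_0o$. The other is the line in the exceptional plane over $o$ that joins the directions of $\ell_1$ and $\ell_2$. In case $(\beta)$ there is only the line $R$ through $o_0,o_1,o_2$. Its normal bundle is $\O(-1)^{\oplus2}$, because it spans different planes with $\ell_1$ and $\ell_2$.

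In case $(\alpha)$, let $r_{ij}\subset P$ be the curve of class $h-e_i-e_j$. In both cases take general curves $u,u'\in|h-e_0|$ and $v\in|h-e_2|$. Choose $\Gamma$ as follows.
$$
\begin{array}{|c||c|l|c|}
\hline
\text{type}&W&\Gamma&n\\
\hline
M_1&(\alpha)&r_{01}+e_1+r_{12}+e_2+r_{02}&9\\
M_2&(\alpha)&e_0+r_{01}+r_{02}+u&8\\
M_3&(\beta)&R+e_2+v+u&7\\
M_4&(\beta)&e_0+R+u+u'&7\\
\hline
\end{array}
$$
Each $\Gamma$ is a tree of class $3h-2e_0-e_1-e_2$, and $R$ is of kind (b). So $L=h$ and $d=22$.

The only admissible symbol with nine nodes is $M_1$. In the other three cases we use \eqref{eq:products}. It shows that $A,B,C_1,C_2$ are classes of nodes with links $\mathbf{13},\mathbf{14},\mathbf{15},\mathbf{15}$. So are $C_3=B-G(u)$ and, in the last case, $C_4=B-G(u')$, both with link $\mathbf{15}$. The next table lists classes of degree $9$ and square $2$, together with their products with these classes.
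$$
\begin{array}{|l|l||c|c|c|c|}
\hline
\text{class}&\text{cases}&A&C_1&C_2&C_3,C_4\\
\hline
B&M_2,M_3,M_4&4&3&3&2\\
\text{the class of the projection from }o&M_2&4&2&2&3\\
H-B-C_1+G(r_{01})&M_2&5&3&2&2\\
H-B-C_2+G(r_{02})&M_2&5&2&3&2\\
H-B-C_1+G(R+e_2)&M_3&5&3&2&2\\
N-A-G(R)&M_3,M_4&5&2&2&3\\
\hline
\end{array}
$$
This accounts for all the nodes and gives the symbols $M_2,M_3,M_4$ of \eqref{eq:max}.

\smallskip
\emph{Type $M_5$.} Let $T\subset(\P^1)^3$ be a smooth divisor of degree $(1,1,1)$. Let $W$ be the blow up of $(\P^1)^3$ at a general point $o\in T$, and let $P$ be the strict transform of $T$. Put $\Gamma=e+u_1+u_2+u_3$, where the $u_i$ are the strict transforms of the three conics in $T$ through $o$. The class $N$ defines the projection of the Segre threefold from $o$. So the $N$-trivial curves are the three lines through $o$, and they are of kind (a). The class $L$ is the pullback of $-K_T$. We get $d=22$ and seven nodes.

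The fibre classes $C_1,C_2,C_3$ of the three projections and the class $C_4$ of the surface $P\subset Y$ have degree $6$ and square $0$. The three classes $B_i=C_4+G(u_i)$ have degree $9$ and square $2$, and $B_i\cdot C_4=2$. So the symbol is a graph with three edges through the vertex $4$, which is $M_5$.

\smallskip
\emph{Type $M_6$.} Let $T$ be the quintic del Pezzo surface. Let $o$ be the common point of its lines $\ell_1\sim h-e_1-e_2$ and $\ell_2\sim h-e_3-e_4$. Let $W$ be the blow up of $T\times\P^1$ at $(o,0)$, with exceptional divisor $E$, and let $F$ be the class of a fibre over $\P^1$. Let $P$ and $\Gamma$ be the strict transforms of $T\times\{0\}$ and $(\ell_1+\ell_2)\times\{0\}$.

Here $N=-K_T+F-E$, and $-K_T+F$ is very ample on $T\times\P^1$. So $N$ is nef, and the $N$-trivial curves are the three lines through $(o,0)$. The line $\{o\}\times\P^1$ is of kind (a), and the two components of $\Gamma$ are of kind (c). Further, $L=h$ is trivial exactly on $e_1,\ldots,e_4$ and $e=E\cap P$. We get $d=22$ and eight nodes, while $\rho(Y)=9$.

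Suppose that a divisor $D+aF-bE-c_1G_1-c_2G_2$, with $D\in\Pic(T)$, is trivial on the eight contracted curves. Then
$$
a=b=c_1+c_2,\qquad D\cdot e_1=D\cdot e_2=c_1,\qquad D\cdot e_3=D\cdot e_4=c_2,\qquad D\cdot\ell_i=b-c_i.
$$
Thus $D\cdot h=b+c_1=b+c_2$, and the divisor is $-c_1K_Y$. So $X$ has Picard rank one and is maximally non-factorial. The class $F$ has degree $5$ and square $0$, and $M_6$ is the only admissible symbol with $F$ that has eight nodes.

\smallskip
We have found all the types. To finish the proof of the Theorem, it remains to prove the following.

\begin{claim*}
If $I=1$ and $g\geqslant 8$, then the threefolds of a given type form an irreducible family.
\end{claim*}

\begin{proof}
Let $S\in|H|$ be smooth. The class $H$ is primitive in $\Pic(S)$, and the Proposition shows that $q\geqslant 16$ on $\Pic(S)\setminus\Z H$. In particular, no class of square $0$ has degree $1$ or $2$. So $H$ embeds $S$ into $\P^g$ as a projectively normal surface \cite{SaintDonat}. Let $\mathcal{N}$ be its normal bundle. We use two known facts.
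\begin{itemize}
\item For $g\geqslant 8$, one has $H^0(\mathcal{N}(-2))=0$ unless $H$ is divisible or $S$ carries a class of degree $6$ and square $2$. This follows from the list of exceptions in \cite{Knutsen}. Such a class would have $q\leqslant 8$, so in our case $H^0(\mathcal{N}(-k))=0$ for all $k\geqslant 2$.
\item A general primitively polarized K3 surface of genus $8,9,10,12$ has $h^1(T(-H))=6,4,3,1$, respectively; see \cite{CLM} and \cite[\S 5]{Beauville}. In each case this number is $h^{1,2}+1$.
\end{itemize}
Let $\epsilon(X)\in H^1(S,T_S(-H))$ be the class of the extension
$$
0\to T_S\to T_X\vert_S\to\O_S(H)\to0.
$$
It is defined up to a non-zero scalar.

First, $\epsilon(X)$ determines the pair $(X,S)$. Indeed, the anticanonical ring of $X$ is a flat graded deformation of the homogeneous coordinate ring of $S$ over $\mathbb{C}[x]$, where $x$ is an equation of $S$. The graded liftings of such a deformation from $\mathbb{C}[x]/(x^k)$ to $\mathbb{C}[x]/(x^{k+1})$ form a torsor under
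$$
T^1_{-k}=\mathrm{coker}\big(H^0(\O_S(1-k))^{\oplus(g+1)}\to H^0(\mathcal{N}(-k))\big).
$$
This group vanishes for $k\geqslant 2$. For $k=1$ it embeds into $H^1(T_S(-H))$, and our deformation maps to $\epsilon(X)$. So $\epsilon(X)$ determines the ring modulo all powers of $x$, and hence the graded ring itself. Since $X$ is not the cone over $S$, we also get $\epsilon(X)\ne0$.

Second, there is a subspace $V\subset H^1(T_S(-H))$ of dimension $h^{1,2}+1$ that contains $\epsilon(X)$ for every $X$ of our type with anticanonical section $(S,H)$. To construct it, choose a disc in $\mathcal{K}$ through the origin whose other points are general in the sense of the second fact. Let $\pi\colon\mathcal{S}\to\Delta$ be the corresponding family. Since $H^0(T_S(-H))=0$, the sheaf $R^1\pi_*T_{\mathcal{S}/\Delta}(-H)$ has no torsion at the origin, so it is free of rank $h^{1,2}+1$ there. Its fibre at the origin embeds into $H^1(T_S(-H))$, and we let $V$ be the image. For any $X$ as above, the disc lifts to the space $\mathcal{D}$ by the Lemma. The relative normal sequence of the lifted family extends $\epsilon(X)$ to a section of our sheaf. Hence $\epsilon(X)\in V$.

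Now $H$ is very ample on $X$, since the anticanonical ring is generated in degree one. Let $\mathcal{H}$ be the variety of pairs formed by a threefold $X\subset\P^{g+1}$ of the given type and a smooth hyperplane section. It is locally smooth over $\{t_1=\cdots=t_n=0\}\subset\mathcal{D}$. So $\mathcal{H}$ is smooth, and it is enough to show that it is connected.

The lattice $\Lambda$ has rank at most $10$. Its discriminant group has at most $9$ generators, because for $M_1$ both $2$ and $3$ occur as products. By \cite{Nikulin}, its primitive embedding into the K3 lattice is unique, and the orthogonal complement contains a unimodular hyperbolic plane. Therefore the polarized K3 surfaces whose Picard lattice contains $(\Lambda,H)$ primitively form an irreducible family of dimension $19-n$ \cite{Dolgachev}. By the Lemma, every component of $\mathcal{H}$ dominates it. So any two components contain pairs with the same polarized surface $(S,H)$.

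In each of the two components, the pairs with this surface give a constructible set of points $[\epsilon(X)]\in\P(V)$. By the Lemma, the fibre $f^{-1}(0)$ has dimension $h^{1,2}$ and consists of pairs of the same type. Since the pairs have no infinitesimal automorphisms, no curve in this fibre consists of isomorphic pairs. As $\epsilon(X)$ determines the pair, both constructible sets have dimension $h^{1,2}=\dim\P(V)$. So they meet, and the two components contain isomorphic pairs. These pairs are projectively equivalent, and hence the components coincide.
\end{proof}

\begin{center}
Table of the maximal types. The products of the classes of the nodes are given by \eqref{eq:links} and \eqref{eq:pairs}.

\medskip
\begin{tabular}{|c|c||c|l|c|}
\hline
$I$&$-K_X^3$&Number of all types&Maximal types&Nodes\\
\hline\hline
$1$&$2$&$1$&$\mathbf{1}$&$1$\\
$1$&$6$&$1$&$\mathbf{2}$&$1$\\
$1$&$8$&$1$&$\mathbf{3}$&$1$\\
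$1$&$10$&$1$&$\mathbf{4}$&$1$\\
$1$&$12$&$1$&$\mathbf{5}$&$1$\\
\hline
$1$&$14$&$3$&$\mathbf{6}\cdot\mathbf{7}$&$2$\\
\hline
$1$&$16$&$6$&$\mathbf{8}^3$ and $\mathbf{8}^2\cdot\mathbf{9}$&$3$\\
\hline
$1$&$18$&$7$&$\mathbf{10}\cdot\mathbf{11}^3$&$4$\\
\hline
$1$&$22$&$151$&$M_1=(4;\,12,34\mid 23,14)$&$9$\\
&&&$M_2=(3;\,3,12\mid 13,23)$&$8$\\
&&&$M_3=(3;\,3\mid 12,23)$&$7$\\
&&&$M_4=(4;\,34\mid 12)$&$7$\\
&&&$M_5=(4;\,14,24,34)$&$7$\\
&&&$M_6=(2;\,12,1,1,2,2)^F$&$8$\\
\hline
$2$&$40$&$3$&three-nodal quintic del Pezzo threefold&$3$\\
\hline
$3$&$54$&$1$&nodal quadric&$1$\\
\hline
\end{tabular}
\end{center}

\end{document}
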